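\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.8cm,vmargin=2.2cm]{geometry}
\usepackage{amssymb,mathtools,paralist}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\Nman}{\mathcal{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Esing}{\mathcal{E}^{\mathrm{sg}}}
\newcommand{\Ofill}{\widehat{\Omega}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\syst}{sys}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}

\title[Optimal lower bounds outside a compact set]{Optimal lower bounds on the Dirichlet energy of maps into a compact manifold outside a compact planar set}
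\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20 (30C85, 31A15, 35Q56)}
\keywords{Singular energy, ball construction, circular slit map, effective resistance}

\begin{document}

\begin{abstract}
We estimate the Dirichlet energy that a map from a planar domain into a compact manifold needs in order to confine its topological singularities to a compact set. The bounds of Sandier and of Monteil, Rodiac and Van Schaftingen involve the Hausdorff content of this set. We replace the content by a conformally invariant resistance, and show that the resistance is the optimal quantity for every compact set and every multiply connected target. For the circle, the bound holds without error term in all degrees. In general there is an additive correction, logarithmic in the number of singularities required by the boundary datum, and its order is sharp. The excess of energy controls the derivative in \(L^p\) for \(p<2\), but not in weak \(L^2\).
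\end{abstract}

\maketitle

\section{Introduction}

We fix a smooth compact connected Riemannian manifold \(\Nman\subset\Rset^\nu\), a bounded connected Lipschitz open set \(\Omega\subset\Rset^2\) and a nonempty compact set \(K\subset\Omega\). We are concerned with the \emph{Dirichlet energy}
\[
 \En(u)\coloneqq\int_{\Omega\setminus K}\frac{\abs{Du}^2}{2}
\]
of maps \(u\in W^{1,2}(\Omega\setminus K,\Nman)\). The trace of \(u\) on \(\partial\Omega\) is always denoted by \(g\).

If \(\Nman\) is not simply connected, there can be an obstruction to extending \(g\) to the whole of \(\Omega\). Monteil, Rodiac and Van Schaftingen \cite{MRV} measure it by the \emph{singular energy}
\[
 \Esing(g)\coloneqq\inf\Bigl\{\sum_{i=1}^q\frac{\lambda(\gamma_i)^2}{4\pi}\;:\;(\gamma_1,\dotsc,\gamma_q)\text{ is a topological resolution of }g\Bigr\}.
\]
Here \(\lambda(\gamma)\) is the least length in the free homotopy class of \(\gamma\). Loops form a \emph{topological resolution} of \(g\) when, up to homotopy, they are the values on \(q\) small circles of a continuous extension of \(g\) to \(\Omega\) minus the corresponding disks. For the circle, \(\Esing(g)=\pi\abs{\deg g}\), where \(\deg g\) is the total degree on the oriented boundary. The least length of a non-contractible loop is the \emph{systole} \(\syst(\Nman)\).

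For \(\Nman=\Sset^1\), lower bounds on perforated domains go back to Bethuel, Brezis and H\'elein \cite[Chapter II]{BBH} and to Han and Shafrir \cite{HS}. Sandier \cite{Sandier} treated arbitrary compact sets by growing and merging balls (see also Jerrard \cite{Jerrard}), and Serfaty and Tice \cite{ST} obtained weak \(L^2\) estimates from this construction. For a general target, it is proved in \cite[Theorem 5.1]{MRV} that
\begin{equation}\label{eq_old}
 \En(u)\ge\Esing(g)\log\frac{\dist(K,\partial\Omega)}{2\,\mathcal{H}^1_\infty(K)},
\end{equation}
where the Hausdorff content \(\mathcal{H}^1_\infty(K)\) is the infimum of the sums of diameters of finite covers of \(K\) by balls. The same theorem bounds
\[
 \abs{Du}_{L^{2,\infty}}^2\coloneqq\sup_{s>0}s^2\,\bigl\lvert\{\abs{Du}\ge s\}\bigr\rvert
\]
by a constant times the difference of the two sides of \eqref{eq_old}. Later lower bounds for Ginzburg--Landau and \(p\)--harmonic relaxations \cite{MRVGL,VSVV,CLOO} also rest on Euclidean balls and on the sum of their radii.

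\medskip

Our aim is to find the optimal form of \eqref{eq_old}. The Hausdorff content adds up the sizes of all the pieces of \(K\), although a singularity occupies only one of them. We use instead the \emph{resistance}
\[
 M(K,\Omega)=\inf_{x\in K}\,\sup\Bigl\{\frac{2\pi}{\int_\Omega\abs{\nabla\varphi}^2}\;:\;\varphi\in C^\infty_c(\Omega),\ \nabla\varphi=0\text{ near }K,\ \varphi(x)=1\Bigr\}.
\]
It is always at least \(\log(\dist(K,\partial\Omega)/\mathcal{H}^1_\infty(K))\) (Proposition~\ref{prop_content}), and it can be arbitrarily large while this logarithm stays bounded (\S\ref{sect_logk}). We prove that, if \(\Esing(g)>0\),
\begin{equation}\label{eq_new}
 \En(u)\ge\Esing(g)\bigl(M(K,\Omega)-\log(8k-7)-\beta(\Omega)\bigr),
 \qquad k\coloneqq\Bigl\lceil\frac{4\pi\,\Esing(g)}{\syst(\Nman)^2}\Bigr\rceil
\end{equation}
(Theorem~\ref{thm_main}). The constant \(\beta(\Omega)\) depends only on \(\Omega\), and vanishes when \(\Omega\) is simply connected. The integer \(k\) bounds the number of loops in a minimal resolution of \(g\); it depends neither on \(K\) nor on the number of singularities that \(u\) actually has. For the circle both corrections disappear (Theorem~\ref{thm_circle}): in every domain and every degree,
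\begin{equation}\label{eq_new_circle}
 \En(u)\ge\pi\abs{\deg g}\,M(K,\Omega).
\end{equation}

No better function of \(K\) exists. If \(\Omega\) is simply connected and \(\Nman\) is not, then equality is achieved in \eqref{eq_new} and \eqref{eq_new_circle} for \emph{every} compact set \(K\) of finite resistance. In a general domain it is achieved up to a multiple of \(\beta(\Omega)\) (Proposition~\ref{prop_optimal}).

In view of \eqref{eq_new_circle}, one would like to have \(\En(u)\ge\Esing(g)M(K,\Omega)\) for all targets, with a weak \(L^2\) estimate in terms of the excess. Both statements are false. The first fails even up to a constant factor, and a correction of order \(\log k\) is necessary (Proposition~\ref{prop_logk}). The second already fails for minimisers of degree one into the circle (Proposition~\ref{prop_weak}). The \(L^p\) estimates that a weak \(L^2\) bound would imply do hold, with the same behaviour as \(p\nearrow2\) (Theorem~\ref{thm_main}). We do not determine the best coefficient of \(\log k\) in \eqref{eq_new}; our results place it in \([\frac12,1]\).

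The proof of \eqref{eq_new} keeps the growing and merging scheme of Sandier and Jerrard, with two changes. Balls are replaced by level sets of circular slit maps, whose boundaries avoid \(K\), so that most of \(K\) never needs to be covered (\S\ref{sect_growth}). An uncrossing argument then shows that it is enough to grow \(k\) sets at a time (\S\ref{sect_general}). The proof of \eqref{eq_new_circle} is independent, and relies on an inequality for integer currents in electrical networks (\S\ref{sect_circle}).

\section{Resistance of a compact set}

\subsection{Definition and approximation}

\begin{definition}
Let \(V\subset\Rset^2\) be a bounded open set and let \(F,S\subset V\) be compact, with \(S\ne\emptyset\). A \emph{test function} for \(S\) is a function \(\varphi\in C^\infty_c(V)\) such that \(\nabla\varphi=0\) near \(F\) and \(\varphi=1\) near \(S\). We set
\[
 R_{V,F}(S)\coloneqq\sup_{\varphi}\frac{2\pi}{\int_V\abs{\nabla\varphi}^2},
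 \qquad
 M(K,\Omega)\coloneqq\inf_{x\in K}R_{\Omega,K}(\{x\})\in[0,+\infty],
\]
where the supremum is taken over test functions.
\end{definition}

For instance, \(M(\bar B_\rho,B_1)=\log\frac1\rho\). In electrical terms, \(\partial V\) is grounded and the components of \(F\) are floating perfect conductors. This is a classical conformal invariant, related to the capacity of a boundary component \cite{SO}.

The bounded components \(Y_l\) of \(\Rset^2\setminus\Omega\) are finitely many closed Lipschitz Jordan domains, which we call \emph{holes}. We let \(Y\) be their union and set
\[
 \Ofill\coloneqq\Omega\cup Y,\qquad \beta(\Omega)\coloneqq\max_l R_{\Ofill,\emptyset}(Y_l)<+\infty,
\]
with \(\beta(\Omega)\coloneqq0\) if there is no hole.

\begin{lemma}\label{lemma_test}
Let \(Z\supset F\cup S\cup(\Rset^2\setminus V)\) be closed. Assume that \(h\in C(\Rset^2)\) vanishes outside \(V\), equals \(a>0\) on \(S\), takes finitely many values on \(Z\) and is locally Lipschitz outside \(Z\). Then
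\(R_{V,F}(S)\ge2\pi a^2/\int_{\Rset^2\setminus Z}\abs{\nabla h}^2\).
\end{lemma}

\begin{proof}
Let \(\Theta_\varepsilon(s)\) be the integral from \(0\) to \(s\) of the indicator function of \(\{\dist(\cdot,h(Z))>\varepsilon\}\). The function \(\Theta_\varepsilon\circ h\) is Lipschitz, compactly supported in \(V\) and locally constant near \(Z\). We mollify it, divide by \(\Theta_\varepsilon(a)\) and let \(\varepsilon\to0\).
\end{proof}

We say that a compact set is \emph{smooth} if it is the closure of an open set with smooth boundary. By Sard's lemma, \(K\) is the intersection of a decreasing sequence of smooth compact neighbourhoods \(K_n\subset\Omega\).

\begin{lemma}\label{lemma_approx}
One has \(M(K_n,\Omega)\nearrow M(K,\Omega)\).
\end{lemma}

\begin{proof}
By its definition, \(M\) decreases when the compact set increases. Let \(m<M(K,\Omega)\). Each \(x\in K\) has a test function with \(2\pi/\int\abs{\nabla\varphi}^2>m\), which equals \(1\) on an open neighbourhood of \(x\). Finitely many of these neighbourhoods cover \(K\). For large \(n\) they cover \(K_n\), and the gradients of the corresponding functions vanish near \(K_n\). Thus \(M(K_n,\Omega)>m\).
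\end{proof}

\subsection{Comparison with the Hausdorff content}

\begin{proposition}\label{prop_content}
One has \(\displaystyle M(K,\Omega)\ge\log\frac{\dist(K,\partial\Omega)}{\mathcal{H}^1_\infty(K)}\).
\end{proposition}

\begin{proof}
Cover \(K\) by finitely many closed balls whose diameters have sum \(\delta\), and assume that \(0<T<\log(\dist(K,\partial\Omega)/\delta)\). The ball construction \cite[Proposition 5.2]{MRV} gives nested covers of \(K\) by disjoint closed balls whose diameters have sum \(e^t\delta\). Between finitely many merging times, the centres are fixed and the radii are proportional to \(e^t\).

Given \(x\in K\), let \(B(t)\) be the ball containing \(x\) at time \(t\le T\); it lies in \(\Omega\). The function \(h(z)\coloneqq\abs{\{t\in[0,T]:z\in B(t)\}}\) is a finite sum of truncated logarithms, whose gradients are carried by disjoint open annuli that do not meet \(K\). Hence \(h(K)\) is finite, \(h(x)=T\) and \(\int\abs{\nabla h}^2=2\pi T\). Lemma~\ref{lemma_test} gives \(R_{\Omega,K}(\{x\})\ge T\).
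\end{proof}

\section{Growth of continua}\label{sect_growth}

In this section \(F\subset\Ofill\) is a finite union of disjoint closed Lipschitz Jordan domains, called \emph{conductors}. We write
\[
 R(S)\coloneqq R_{\Ofill,F}(S),\qquad c(S)\coloneqq e^{-R(S)}.
\]
The quantity \(c(S)\) increases with \(S\) and will play the role of a radius. Schwarz symmetrisation of test functions gives
\begin{equation}\label{eq_area}
 \abs{S}\le c(S)^2\abs{\Ofill}.
\end{equation}
A \emph{continuum} is a compact connected subset of \(\Ofill\) with more than one point.

\subsection{Level sets of circular slit maps}

Given a continuum \(S\), we add to it the conductors that it meets, and then the bounded components of the complement of this union. We call the result \(S^0\). By the circular slit theorem \cite[Chapter 6, \S5]{Ahlfors}, there is a conformal map \(\Phi_S\) from the finitely connected domain \(\Ofill\setminus(S^0\cup F)\) onto an annulus \(\{1<\abs{w}<e^r\}\) minus finitely many concentric circular arcs. Under this map, \(\partial S^0\) corresponds to the inner circle, \(\partial\Ofill\) to the outer circle and the remaining conductors to the arcs. The function
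\[
 h_S\coloneqq r-\log\abs{\Phi_S}
\]
extends continuously to \(\Rset^2\), with value \(r\) on \(S^0\), value \(0\) outside \(\Ofill\) and a constant value on each conductor.

Let \(\varphi\in C_c^\infty(\Ofill)\) satisfy \(\nabla\varphi=0\) near \(F\). Then \(\varphi\circ\Phi_S^{-1}\) is constant near each arc. It thus extends to a smooth function \(\tilde\varphi\) on the annulus, which vanishes near the outer circle and satisfies \(\int\abs{\nabla\tilde\varphi}^2\le\int\abs{\nabla\varphi}^2\). If \(\varphi\) is a test function for \(S\), then \(\tilde\varphi=1\) near the inner circle, and so \(R(S)\le r\). Lemma~\ref{lemma_test} applied to \(h_S\) shows that in fact \(R(S)=r\).

For \(0\le t<R(S)\), we define
\[
 S^t\coloneqq\{h_S\ge R(S)-t\}.
\]
For all but finitely many \(t\), this is a closed Jordan domain whose boundary \(\Phi_S^{-1}(\partial B_{e^t})\) is smooth, avoids \(F\) and satisfies
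\begin{equation}\label{eq_flux}
 \int_{\partial S^t}\abs{\nabla h_S}=2\pi.
\end{equation}
Since \(S^t=\bigcap_{s>t}S^s\), every \(S^t\) is a continuum. Lemma~\ref{lemma_test} applied to \(\min(h_S,R(S)-t)\) gives
\begin{equation}\label{eq_growth}
 c(S^t)\le e^tc(S).
\end{equation}

\subsection{Merging of continua}

The next lemma replaces the merging of two balls.

\begin{lemma}\label{lemma_merging}
If two continua \(S_1\) and \(S_2\) intersect, then \(c(S_1\cup S_2)\le c(S_1)+c(S_2)\).
\end{lemma}

For the logarithmic capacity in the plane, without conductors, this is a theorem of Schiffer \cite{Schiffer}. The inequality \eqref{eq_pommerenke} below is a counterpart of Pommerenke's distortion theorem for capacities \cite{Pommerenke}. We use the classical bound \(\capa E\ge\sin(\abs{E}/4)\) on the logarithmic capacity of a closed set \(E\subset\Sset^1\) of length \(\abs{E}\) \cite[Theorem 5.3.2]{Ransford}.

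\begin{proof}[Proof of Lemma~\ref{lemma_merging}]
A test function for \(S_i\) is also a test function for all sufficiently small neighbourhoods of \(S_i\). By approximation from outside, we can thus assume that each \(S_i\) is a finite union of squares. We then add to \(S_i\) the conductors that it meets, which changes none of the three quantities.

The continuum \(S\coloneqq S_1\cup S_2\) is now locally connected, and \(\partial S^0\subset S\). By Carath\'eodory's theorem, \(\Phi_S^{-1}\) extends continuously to \(\Sset^1\). The closed sets \(E_i\coloneqq\{w\in\Sset^1:\Phi_S^{-1}(w)\in S_i\}\) cover \(\Sset^1\). We claim that
\begin{equation}\label{eq_pommerenke}
 c(S_i)\ge c(S)(\capa E_i)^2.
\end{equation}

We may assume that \(\capa E_i>0\). Let \(\varphi\) be a test function for \(S_i\). The function \(\tilde\varphi\) is continuous up to \(\Sset^1\) and equals \(1\) on \(E_i\). Let \(a_n\) be its Fourier coefficients on \(\Sset^1\). Separation of variables in the annulus gives
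\[
 \frac1{2\pi}\int\abs{\nabla\varphi}^2\ge\frac{\abs{a_0}^2}{R(S)}+\sum_{n\ne0}\abs{n}\abs{a_n}^2.
\]
The equilibrium probability measure \(\mu\) of \(E_i\) satisfies
\[
 \sum_{n\ne0}\frac{\abs{\hat\mu(n)}^2}{\abs n}=2\iint\log\frac1{\abs{z-w}}\dif\mu(z)\dif\mu(w)=2\log\frac1{\capa E_i}.
\]
By Abel summation and the Cauchy--Schwarz inequality,
\[
 1=\Bigl(\int\tilde\varphi\dif\mu\Bigr)^2\le\Bigl(R(S)+2\log\frac1{\capa E_i}\Bigr)\frac1{2\pi}\int\abs{\nabla\varphi}^2,
\]
which proves \eqref{eq_pommerenke}. Since \(\abs{E_1}+\abs{E_2}\ge2\pi\), we conclude that
\[
 c(S_1)+c(S_2)\ge c(S)\Bigl(\sin^2\frac{\abs{E_1}}4+\sin^2\frac{\abs{E_2}}4\Bigr)\ge c(S).\qedhere
\]
\end{proof}

We also need to enclose a continuum in a level set with a prescribed centre.

\begin{lemma}\label{lemma_enclosing}
If a continuum \(S\) contains a conductor \(C\), then \(h_C\ge R(S)-\log4\) on \(S\).
\end{lemma}

\begin{proof}
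Let \(y\in S\) and \(a\coloneqq h_C(y)>0\). Since \(R(C)\ge R(S)\), we can assume that \(a<R(C)\). Given a test function \(\varphi\) for \(S\), we transplant it by \(\Phi_C\) and extend \(\tilde\varphi\) by \(1\) to the unit disk. On the connected set \(S\), the function \(h_C\) takes every value in \([a,R(C)]\). Hence \(\tilde\varphi\) takes the value \(1\) on every circle \(\partial B_s\) with \(s<e^{R(C)-a}\), while it vanishes on \(\partial B_{e^{R(C)}}\).

Circular symmetrisation does not increase the Dirichlet integral \cite[Chapter 4]{Hayman}. Therefore \(\int\abs{\nabla\tilde\varphi}^2\) is at least the capacity of the Gr\"otzsch ring \(B_1\setminus[0,e^{-a}]\), which is at least \(2\pi/(a+\log4)\) \cite[Chapter II, \S2]{LV}. Thus \(R(S)\le a+\log4\).
\end{proof}

\begin{proposition}\label{prop_growth}
Let \(\mathcal{F}_0\) be a finite family of continua and let \(\tau>0\) satisfy \(e^\tau\sum_{S\in\mathcal{F}_0}c(S)\le1\). There exist finite families \(\mathcal{S}(t)\) of disjoint continua, for \(0\le t<\tau\), such that
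\begin{enumerate}[(i)]
\item the union of \(\mathcal{S}(t)\) increases with \(t\) and contains that of \(\mathcal{F}_0\),
\item \(\sum_{S\in\mathcal{S}(t)}c(S)\le e^t\sum_{S\in\mathcal{F}_0}c(S)\),
\item \([0,\tau)\) is a finite union of intervals \([t_j,t_{j+1})\), on each of which \(\mathcal{S}(t)=\{S^{t-t_j}:S\in\mathcal{F}_j\}\) for some family \(\mathcal{F}_j\).
\end{enumerate}
\end{proposition}

\begin{proof}
We set \(t_0\coloneqq0\). Assume that \(t_j<\tau\) and that \(\sum_{\mathcal{F}_j}c\le e^{t_j}\sum_{\mathcal{F}_0}c\). The sets \(S^{t-t_j}\), with \(S\in\mathcal{F}_j\), are then defined for \(t_j\le t<\tau\). Let \(t_{j+1}\ge t_j\) be the first time at which two of them meet. If there is none, we set \(t_{j+1}\coloneqq\tau\) and stop. Otherwise we let \(\mathcal{F}_{j+1}\) consist of the components of their union at time \(t_{j+1}\). By \eqref{eq_growth} and repeated use of Lemma~\ref{lemma_merging}, the bound on the sum is preserved. Each step decreases the number of sets, so the procedure ends.
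\end{proof}

\section{Lower bounds}

\subsection{Lower bound for a general target}\label{sect_general}

\begin{theorem}\label{thm_main}
Let \(u\in W^{1,2}(\Omega\setminus K,\Nman)\) satisfy \(\Esing(g)>0\), and set
\[
 k\coloneqq\Bigl\lceil\frac{4\pi\,\Esing(g)}{\syst(\Nman)^2}\Bigr\rceil,\qquad
 \Lambda\coloneqq M(K,\Omega)-\log(8k-7)-\beta(\Omega).
\]
Then \(M(K,\Omega)<+\infty\) and
\begin{equation}\label{eq_main}
 \En(u)\ge\Esing(g)\,\Lambda.
\end{equation}
Moreover, for every \(p\in[1,2)\),
\begin{equation}\label{eq_main_Lp}
 (2-p)\int_{\Omega\setminus K}\abs{Du}^p\le2\,\abs{\Ofill}^{1-\frac p2}\Bigl(2\,\En(u)-2\,\Esing(g)(\Lambda-1)\Bigr)^{\frac p2}.
\end{equation}
\end{theorem}

By Proposition~\ref{prop_content}, the estimate \eqref{eq_main} contains \eqref{eq_old} up to an additive constant independent of \(K\). When \(k=1\) and \(\Omega\) is simply connected, it contains \eqref{eq_old} without any such constant. One always has \(k=1\) for the projective spaces \(\Rset P^n\) with \(n\ge2\), and \(k\) is bounded in terms of \(\Nman\) whenever \(\pi_1(\Nman)\) is finite.

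Until the proof of the theorem, we assume that \(\Esing(g)>0\), that \(K\) is a finite union of disjoint smooth closed Jordan domains, and that \(u\) is smooth on the closure of \(\Omega\setminus K\). For a compact set \(U\subset\Omega\) whose boundary is piecewise smooth and avoids \(K\), we write
\[
 \ell(U)\coloneqq\int_{\partial U}\abs{Du}.
\]
A \emph{polygon} will be a finite union \(U\subset\Omega\) of closed triangles such that \(\partial U\cap K=\emptyset\).

\begin{definition}
A component \(C\) of \(K\) is \emph{essential} if \(\ell(U)\ge\syst(\Nman)\) for every polygon \(U\supset C\).
\end{definition}

By inscribing polygons, one sees that polygons can be replaced in this definition, and in the next lemma, by smooth closed Jordan domains in \(\Omega\) whose boundaries avoid \(K\).

\begin{lemma}\label{lemma_cover}
If the polygons \(U_1,\dotsc,U_q\) cover the essential components of \(K\), then
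\[
 \sum_{j=1}^q\ell(U_j)^2\ge4\pi\,\Esing(g).
\]
In particular, \(K\) has at least one essential component.
\end{lemma}

The proof uses the uncrossing of cuts, a device from the theory of network flows \cite{GH}.

\begin{proof}[Proof of Lemma~\ref{lemma_cover}]
We cover the other components by polygons \(U_{q+1},\dotsc,U_{q'}\) with \(\ell(U_j)<\syst(\Nman)\). For any two polygons \(U\) and \(V\), we have
\[
 \ell(\overline{U\setminus V})+\ell(\overline{V\setminus U})\le\ell(U)+\ell(V).
\]
Indeed, across each edge of a common triangulation, the absolute jumps of \((1_U-1_V)_+\) and \((1_U-1_V)_-\) add up to that of \(1_U-1_V\). Hence we can either replace \(U\) by \(\overline{U\setminus V}\), or replace \(V\) by \(\overline{V\setminus U}\), without increasing the value of \(\ell\) on the modified set. This leaves the union unchanged. Since the sets only shrink, after treating each pair once we can assume that \(U_1,\dotsc,U_{q'}\) have disjoint interiors.

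For small \(\varepsilon>0\), the open sets \(U_j^\varepsilon\coloneqq\{\dist(\cdot,\Rset^2\setminus U_j)>\varepsilon\}\) still cover \(K\). Their components are finitely many Lipschitz domains \(\omega\) with disjoint closures, and \(\ell(\overline{U_j^\varepsilon})\to\ell(U_j)\) as \(\varepsilon\to0\). The singular energy is monotone \cite[Proposition 2.6]{MRV}, in the sense that \(\Esing(g)\le\sum_\omega\Esing(u\vert_{\partial\omega})\). The restrictions of \(u\) to the boundary curves of \(\omega\), suitably oriented, form a topological resolution of \(u\vert_{\partial\omega}\) \cite[Proposition 2.4]{MRV}. Thus
\[
 4\pi\,\Esing(g)\le\sum_{j=1}^{q'}\sum_{\Gamma\subset\partial U_j^\varepsilon}\lambda(u\vert_\Gamma)^2.
\]
For \(j>q\) and small \(\varepsilon\), the loops \(u\vert_\Gamma\) are shorter than the systole, and contribute nothing. For \(j\le q\), the inner sum is at most \(\ell(\overline{U_j^\varepsilon})^2\). We let \(\varepsilon\to0\).
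\end{proof}

\begin{proposition}\label{prop_sets}
If \(\Lambda>0\), there is an increasing family of compact sets \(A(t)\subset\Omega\), for \(0\le t<\Lambda\), such that \(\abs{A(t)}\le e^{2(t-\Lambda)}\abs{\Ofill}\) and, whenever \(s\le t\),
\begin{equation}\label{eq_shell}
 \int_{A(t)\setminus(A(s)\cup K)}\frac{\abs{Du}^2}2\ge\Esing(g)(t-s).
\end{equation}
\end{proposition}

\begin{proof}
We write \(M=M(K,\Omega)\) and \(\beta=\beta(\Omega)\), and we use \S\ref{sect_growth} with \(F\coloneqq K\cup Y\). If a continuum \(S\) meets a hole, its test functions equal \(1\) near that hole, so that \(R(S)\le\beta\). Therefore
\begin{equation}\label{eq_inside}
 c(S)<e^{-\beta}\quad\text{implies}\quad S\subset\Omega.
\end{equation}
Every component \(C\) of \(K\) satisfies \(R(C)\ge M\). For \(0\le t<M\), we can thus define
\[
 B_C(t)\coloneqq\{h_C\ge M-t\}=C^{R(C)-M+t},
\]
and \(c(B_C(t))\le e^{t-M}\) by \eqref{eq_growth}.

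We shall construct families \(\mathcal{S}(t)\) of disjoint continua, with increasing unions \(A(t)\), such that
\begin{equation}\label{eq_two}
 \sum_{S\in\mathcal{S}(t)}c(S)\le e^{t-\Lambda-\beta}
 \qquad\text{and}\qquad
 \sum_{S\in\mathcal{S}(t)}\ell(S)^2\ge4\pi\,\Esing(g).
\end{equation}
The second inequality is required for all but finitely many \(t\). By \eqref{eq_inside}, the first one ensures that \(A(t)\subset\Omega\).

\medskip\noindent\emph{Step 1. Separated singularities.}
For each \(k\)-tuple of distinct essential components \(C\), consider the first time in \([0,\Lambda)\) at which two of the corresponding sets \(B_C(t)\) meet, or \(\Lambda\) if there is none. Let \(t_*\) be the largest of these times, with \(t_*\coloneqq0\) if there are fewer than \(k\) essential components.

For \(t<t_*\), we let \(\mathcal{S}(t)\) consist of the \(k\) disjoint sets \(B_C(t)\) given by a fixed tuple achieving \(t_*\). Then \eqref{eq_two} holds, because \(k\le8k-7\) and \(k\,\syst(\Nman)^2\ge4\pi\,\Esing(g)\). If \(t_*=\Lambda\), the construction is complete. By Lemma~\ref{lemma_cover}, this is always the case when \(k=1\).

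\medskip\noindent\emph{Step 2. Covering of all the essential components.}
Assume that \(t_*<\Lambda\), so that \(k\ge2\) and \(t_*+\log8<M\). Among the sets \(B_C(t_*)\) with \(C\) essential, we choose a maximal disjoint subfamily \(B_{C_1}(t_*),\dotsc,B_{C_q}(t_*)\). By the definition of \(t_*\), we have \(q\le k-1\).

If \(C\) is essential, then \(B_C(t_*)\) meets some \(B_{C_i}(t_*)\). By Lemma~\ref{lemma_merging}, their union \(S\) satisfies \(R(S)\ge M-t_*-\log2\). By Lemma~\ref{lemma_enclosing}, it is contained in \(B_{C_i}(t_*+\log8)\). Hence the family
\[
 \mathcal{F}_0\coloneqq\{B_{C_i}(t_*+\log8):1\le i\le q\}
\]
covers all the essential components and all the sets of Step 1. Moreover,
\[
 \sum_{S\in\mathcal{F}_0}c(S)\le8(k-1)e^{t_*-M}\le e^{t_*-\Lambda-\beta}.
\]
We apply Proposition~\ref{prop_growth} with \(\tau=\Lambda-t_*\) and shift the time by \(t_*\). This defines \(\mathcal{S}(t)\) for \(t_*\le t<\Lambda\) and gives the first inequality in \eqref{eq_two}. The second follows from Lemma~\ref{lemma_cover}.

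\medskip\noindent\emph{Step 3. Estimates.}
The bound on \(\abs{A(t)}\) follows from \eqref{eq_area} and \eqref{eq_two}. If \(a<b\) and \(S^b\subset\Omega\), then the coarea formula, the Cauchy--Schwarz inequality and \eqref{eq_flux} give
\[
 \int_{S^b\setminus(S^a\cup K)}\frac{\abs{Du}^2}2=\int_a^b\Bigl(\int_{\partial S^t}\frac{\abs{Du}^2}{2\abs{\nabla h_S}}\Bigr)\dif t\ge\int_a^b\frac{\ell(S^t)^2}{4\pi}\dif t.
\]
The regions swept by different sets, or during different intervals of time, are disjoint. Summing over them and using \eqref{eq_two}, we obtain \eqref{eq_shell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We first assume that \(K\) is smooth and that \(u\) is smooth on the closure of \(\Omega\setminus K\). If \(\Lambda\le0\), then \eqref{eq_main} is trivial and \eqref{eq_main_Lp} follows from H\"older's inequality. Let thus \(\Lambda>0\).

A test function is constant near each component of \(K\), and giving it this constant value in the region enclosed by that component does not increase its Dirichlet integral. This has two consequences. First, no component encloses a hole, since otherwise \(M(K,\Omega)\le\beta(\Omega)\). Second, filling in the components of \(K\) does not decrease \(M(K,\Omega)\). We apply Proposition~\ref{prop_sets} to the filled set and translate the time if the resistance has increased. This gives sets \(A(t)\), for \(0\le t<\Lambda\), that satisfy its conclusions for \(K\) itself, and \eqref{eq_main} follows.

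We set \(A(\Lambda)\coloneqq\Omega\) and \(A(t)\coloneqq\emptyset\) for \(t<0\). The sets \(Z_n\coloneqq A(\Lambda-n)\setminus A(\Lambda-n-1)\), with \(n\ge0\), partition \(\Omega\) and satisfy \(\abs{Z_n}\le e^{-2n}\abs{\Ofill}\). By \eqref{eq_shell}, the energy of \(u\) outside any nonempty \(Z_n\) is at least \(\Esing(g)(\Lambda-1)\). H\"older's inequality then gives
\[
 \int_{Z_n\setminus K}\abs{Du}^p\le e^{-(2-p)n}\abs{\Ofill}^{1-\frac p2}\bigl(2\,\En(u)-2\,\Esing(g)(\Lambda-1)\bigr)^{\frac p2}.
\]
Since \(\sum_{n\ge0}e^{-(2-p)n}\le2/(2-p)\), we get \eqref{eq_main_Lp}.

In the general case, we take the sets \(K_n\) of Lemma~\ref{lemma_approx}. Maps that are smooth up to the boundary are strongly dense in \(W^{1,2}(\Omega\setminus K_n,\Nman)\) \cite[\S4]{SU}, and the traces of the approximating maps are eventually homotopic to \(g\) (see \cite[Proposition 2.3]{MRV} and its proof). Both estimates therefore hold for the restriction of \(u\) to \(\Omega\setminus K_n\). We let \(n\to\infty\).
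\end{proof}

\subsection{Lower bound for the circle}\label{sect_circle}

\begin{theorem}\label{thm_circle}
If \(u\in W^{1,2}(\Omega\setminus K,\Sset^1)\) and \(\deg g\ne0\), then
\[
 \En(u)\ge\pi\abs{\deg g}\,M(K,\Omega).
\]
\end{theorem}

By Proposition~\ref{prop_content}, this strengthens Sandier's inequality \cite[Theorem 1]{Sandier} for all \(\Omega\) and \(K\). We argue by duality with potentials that are constant on the components of \(K\), as in \cite[Chapter I]{BBH}. The difficulty is that the degrees of \(u\) around these components can have both signs. It is overcome by the next lemma, in which the identity \(\tr(LG)=n\) is Foster's theorem on electrical networks \cite{Foster}.

\begin{lemma}\label{lemma_lattice}
Let \(G\) be a symmetric positive definite \(n\times n\) matrix. Assume that the inverse of each principal submatrix of \(G\) has nonpositive off-diagonal entries and nonnegative row sums. Then, for every \(d\in\Zset^n\),
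\[
 d\cdot Gd\ge\Bigl\lvert\sum_{i=1}^nd_i\Bigr\rvert\min_{1\le i\le n}G_{ii}.
\]
\end{lemma}

\begin{proof}
Let \(0\le m<\min_iG_{ii}\). The function \(f(d)\coloneqq d\cdot Gd-m\sum_id_i\) achieves its minimum on \(\Zset^n\) at some point \(d\). It is enough to show that \(d=0\), since then \(f\ge0\), which we can apply to a vector and to its opposite. Assume that \(d\ne0\). Passing to a principal submatrix, we can assume that \(d_i\ne0\) for every \(i\).

Let \(H\coloneqq Gd\). Comparing \(d\) with \(d\pm e_i\) and with \(d\pm(e_i-e_j)\), we find
\[
 \abs{H_i}\le\frac{G_{ii}+m}2<G_{ii},\qquad 2\abs{H_i-H_j}\le G_{ii}+G_{jj}-2G_{ij}.
\]
Let \(L\coloneqq G^{-1}\), \(a_{ij}\coloneqq-L_{ij}\ge0\) for \(i\ne j\), and \(b_i\coloneqq\sum_jL_{ij}\ge0\). The \(b_i\) do not all vanish, because \(L\) is positive definite. Since \(d_i=b_iH_i+\sum_{j\ne i}a_{ij}(H_i-H_j)\), we reach the contradiction
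\[
 n\le\sum_i\abs{d_i}<\sum_ib_iG_{ii}+\sum_{i<j}a_{ij}(G_{ii}+G_{jj}-2G_{ij})=\tr(LG)=n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_circle}]
As above, we can assume that \(K\) and \(u\) are smooth. Let \(C_1,\dotsc,C_n\) be the components of \(K\), and let \(d_i\) be the degree of \(u\) on the oriented boundary of \(C_i\), so that \(\sum_id_i=\deg g\). We define a positive definite matrix \(L\) by
\[
 \xi\cdot L\xi\coloneqq\frac1{2\pi}\min\Bigl\{\int_\Omega\abs{\nabla\varphi}^2:\varphi\in W^{1,2}_0(\Omega),\ \varphi=\xi_i\text{ on }C_i\text{ for each }i\Bigr\},
\]
and we set \(G\coloneqq L^{-1}\). Then \(G_{ii}=\max_{\xi\ne0}\xi_i^2/(\xi\cdot L\xi)\ge M(K,\Omega)\).

For \(I\subset\{1,\dotsc,n\}\), the inverse of \((G_{ij})_{i,j\in I}\) is the matrix of the quadratic form \(\eta\mapsto\min\{\xi\cdot L\xi:\xi\vert_I=\eta\}\). By truncation of \(\varphi\), this form does not increase when \(\eta\) is replaced by \(\min(\eta_+,1)\). Taking \(\eta=e_i-\varepsilon e_j\) and \(\eta=(1,\dotsc,1)+\varepsilon e_i\) with \(\varepsilon\searrow0\), we obtain the sign conditions of Lemma~\ref{lemma_lattice}.

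The form \(u\wedge\mathrm{d}u\) is closed and has norm \(\abs{Du}\). If \(\varphi\) is the minimiser associated with \(\xi\), then Stokes' formula gives
\[
 2\pi\abs{d\cdot\xi}=\Bigl\lvert\int_{\Omega\setminus K}\mathrm{d}\varphi\wedge(u\wedge\mathrm{d}u)\Bigr\rvert\le(2\pi\,\xi\cdot L\xi)^{\frac12}\,(2\,\En(u))^{\frac12}.
\]
The choice \(\xi=Gd\) yields \(\En(u)\ge\pi\,d\cdot Gd\), and we conclude by Lemma~\ref{lemma_lattice}.
\end{proof}

\section{Optimality of the lower bounds}

\subsection{Maps with a single singularity}

\begin{proposition}\label{prop_optimal}
If \(\Nman\) is not simply connected and \(M(K,\Omega)<+\infty\), then there exists \(u\in W^{1,2}(\Omega\setminus K,\Nman)\) such that
\[
 \Esing(g)=\frac{\syst(\Nman)^2}{4\pi}\qquad\text{and}\qquad\En(u)\le\Esing(g)\bigl(M(K,\Omega)+\beta(\Omega)\bigr).
\]
\end{proposition}

For this map \(k=1\), so that it achieves equality in \eqref{eq_main} when \(\Omega\) is simply connected. Together with Theorem~\ref{thm_main}, the proposition also characterises the sets that can carry a topological singularity: for any multiply connected target, a map of finite energy on \(\Omega\setminus K\) with \(\Esing(g)>0\) exists if and only if \(M(K,\Omega)<+\infty\).

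\begin{proof}[Proof of Proposition~\ref{prop_optimal}]
We write \(M=M(K,\Omega)\) and \(\beta=\beta(\Omega)\), and first assume that \(K\) is smooth. Let \(F\) be the union of \(K\cup Y\) with the bounded components of its complement. Choose \(x\in K\) with \(R_{\Omega,K}(\{x\})=M\), and let \(C\) be the conductor containing \(x\).

Given a test function \(\varphi\) for \(C\), let \(\psi\coloneqq\min(\varphi_+,1)\) and \(a\coloneqq\max_Y\psi\), with \(a\coloneqq0\) if \(Y=\emptyset\). We apply Lemma~\ref{lemma_test} to \((\psi-a)_+\) in \(\Omega\) and to \(\min(\psi,a)\) in \(\Ofill\). This gives
\[
 \frac1{2\pi}\int\abs{\nabla\varphi}^2\ge\frac{(1-a)^2}M+\frac{a^2}\beta\ge\frac1{M+\beta},
\]
where the second term is omitted if \(a=0\). Hence \(R(C)\le M+\beta\).

Let \(\sigma:\Sset^1\to\Nman\) be a shortest non-contractible loop, with constant speed. We define \(u\coloneqq\sigma(\Phi_C/\abs{\Phi_C})\) in \(\Ofill\setminus F\), and we take \(u\) constant in the rest of \(\Omega\setminus K\). Then \(\En(u)=\syst(\Nman)^2R(C)/(4\pi)\). The trace \(g\) is homotopic to \(\sigma\) on \(\partial\Ofill\) and to a constant on the boundary of each hole. Thus \(\Esing(g)=\syst(\Nman)^2/(4\pi)\).

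For a general set \(K\), we apply this to the sets \(K_n\), for which \(M(K_n,\Omega)\le M\). A subsequence of the resulting maps converges weakly in each \(W^{1,2}(\Omega\setminus K_j,\Nman)\), and the limit satisfies the energy bound. On almost every curve in a collar of \(\partial\Omega\), a further subsequence converges uniformly. The homotopy class of the trace is therefore preserved.
\end{proof}

\subsection{Dependence on the number of singularities}\label{sect_logk}

\begin{proposition}\label{prop_logk}
For every \(\alpha\in[0,\frac12)\), there is a sequence of squares \(\Omega\), compact sets \(K\subset\Omega\), closed surfaces \(\Nman\) and maps \(u\in W^{1,2}(\Omega\setminus K,\Nman)\) with \(\Esing(g)>0\), along which \(\En(u)/\Esing(g)\) is bounded and \(M(K,\Omega)-\alpha\log k\to+\infty\).
\end{proposition}

\begin{proof}
We denote universal constants by \(\kappa\), and we fix \(\theta\in(0,\frac18)\). Let \(f\) be a smooth \(\Zset^2\)-periodic function on \(\Rset^2\) that is negative exactly on the disks \(B_{\theta/2}(a)\), \(a\in\Zset^2\), equals \(1\) outside the disks \(B_\theta(a)\), and has \(0\) as a regular value. For an odd integer \(L\), we set
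\[
 \mathbb{T}_L\coloneqq\Rset^2/L\Zset^2,\qquad\Nman_L\coloneqq\{(z,s)\in\mathbb{T}_L\times\Rset:s^2=f(z)\}.
\]
The closed connected surface \(\Nman_L\) is a Riemannian covering of \(\Nman_1\), so that \(\syst(\Nman_L)\ge\syst(\Nman_1)\).

For \(L\ge3\), let \(Q\coloneqq(-\frac L2,\frac L2)^2\), \(\Omega\coloneqq3Q\) and \(K\coloneqq\bigcup_{a\in\Zset^2\cap Q}\bar B_\theta(a)\). We define \(u(z)\coloneqq(z,1)\in\Nman_L\) on \(\bar Q\setminus K\), and we extend \(u\) to \(\Omega\setminus Q\) by making it constant along rays. Then \(\En(u)\le\kappa L^2\). Since \(g\) has length \(4L\), we also have \(k\le16L^2/\syst(\Nman_1)^2+1\).

We claim that every resolution of \(g\) satisfies \(\sum_j\lambda(\gamma_j)^2\ge\theta^2L^2\). We can assume that each \(\gamma_j\) has length \(\lambda(\gamma_j)<L\). Its projection on \(\mathbb{T}_L\) then lifts to a closed plane curve, which is contractible in a disk of radius \(\lambda(\gamma_j)/2\). Combining these contractions with the projection of the map that defines the resolution, we obtain a continuous map \(\bar\Omega\to\mathbb{T}_L\). It lifts to a map into \(\Rset^2\) whose boundary values run once along \(\partial Q\), and it is therefore onto \(\mathbb{T}_L\). The \(L^2\) disks \(B_{\theta/2}(a)\) are disjoint from the projection of \(\Nman_L\), so they are covered by the contractions. Comparing areas proves the claim. Hence \(\En(u)/\Esing(g)\le\kappa/\theta^2\).

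To estimate the resistance, let \(\Pi\) be the \(2\)-Lipschitz map that sends each \(\bar B_\theta(a')\subset K\) to \(a'\), stretches \(B_{2\theta}(a')\setminus\bar B_\theta(a')\) radially onto \(B_{2\theta}(a')\setminus\{a'\}\), and is the identity elsewhere. For \(a\in\Zset^2\cap Q\), the function
\[
 h(z)\coloneqq\Bigl(\log\frac L{\max(\abs{\Pi(z)-a},1)}\Bigr)_+
\]
vanishes outside \(\Omega\), is constant on each disk of \(K\) and equals \(\log L\) on \(\bar B_\theta(a)\). Moreover,
\[
 \int\abs{\nabla h}^2\le2\pi\log L+\kappa\theta^2\sum_{a'\in\Zset^2\cap Q\setminus\{a\}}\frac1{\abs{a'-a}^2}\le2\pi(1+\kappa\theta^2)\log L.
\]
By Lemma~\ref{lemma_test}, \(M(K,\Omega)\ge(\log L)/(1+\kappa\theta^2)\). We choose \(\theta\) such that \(2\alpha(1+\kappa\theta^2)<1\), and we let \(L\to\infty\).
\end{proof}

For the sets in this proof, \(\mathcal{H}^1_\infty(K)\ge2\sqrt{\abs K/\pi}=2\theta L\) and \(\dist(K,\partial\Omega)\le2L\). For any fixed target and any fixed boundary class with positive singular energy, the right-hand side of \eqref{eq_old} thus stays bounded from above as \(L\to\infty\), whereas that of \eqref{eq_new} tends to \(+\infty\).

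\subsection{Failure of the weak \texorpdfstring{\(L^2\)}{L2} estimate}

We finally show that \eqref{eq_main_Lp} cannot be improved to a weak \(L^2\) bound. In the next example the excess of energy vanishes, while the weak norm is as large as Chebyshev's inequality allows, up to a constant factor.

\begin{proposition}\label{prop_weak}
Let \(\Omega=B_2\). There exist compact sets \(K\subset\Omega\) with \(M(K,\Omega)\) arbitrarily large, and maps \(u\in W^{1,2}(\Omega\setminus K,\Sset^1)\) of degree one, such that
\[
 \En(u)=\pi M(K,\Omega)\qquad\text{and}\qquad\abs{Du}_{L^{2,\infty}}^2\ge\frac{M(K,\Omega)}{200}.
\]
\end{proposition}

\begin{proof}
The set \(K\) will consist of a small disk and of many thin radial wires interrupted by tiny gaps. We fix a large number \(T\) and set \(r\coloneqq e^{-T}\) and \(C\coloneqq\bar B_{r/2}\). For an integer \(n\), large in terms of \(T\), let
\[
 b\coloneqq n^{-2},\qquad\Delta\coloneqq(1-r)b,\qquad\xi_i\coloneqq r+i\Delta,\qquad\omega\coloneqq e^{2\pi\mathrm{i}/n},
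\]
and define
\[
 J\coloneqq\bigcup_{0\le i<n^2}\Bigl[\xi_i+\frac\Delta{n\xi_i},\xi_{i+1}\Bigr],\qquad I\coloneqq[r,1]\setminus J,\qquad K\coloneqq C\cup\bigcup_{j=1}^n\omega^j\bigl(J\times[-b,b]\bigr).
\]
For large \(n\) we have \(\abs I\le2T/n\), and the \(b\)-neighbourhoods of the strips \(W_j\coloneqq\omega^j([r,1]\times[-b,b])\) are disjoint from each other and from \(C\). We use \S\ref{sect_growth} with \(F\coloneqq K\).

\medskip\noindent\emph{Step 1. Construction of competitors.}
Let \(P:\Rset\to[r,1]\) be the continuous function with \(P(\xi_i)=\xi_i\) that is affine on each component of \(I\) and has zero derivative outside \(\bar I\). Then \(0\le P'\le nP\). Let \(\chi_j\coloneqq(1-\dist(\cdot,W_j)/b)_+\). Given \(f\in C^\infty_c(B_2)\) that is constant on \(C\), we set
\[
 f_n(z)\coloneqq f(z)+\sum_{j=1}^n\chi_j(z)\Bigl(f\bigl(\omega^jP(\operatorname{Re}\omega^{-j}z)\bigr)-f(z)\Bigr).
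\]
This function is Lipschitz and constant on each component of \(K\).

On the support of \(\chi_j\), the difference in parentheses is \(O(b)\). Hence \(f_n\to f\) uniformly. The terms of \(\nabla f_n\) that contain \(\nabla\chi_j\) are bounded and carried by a set of area \(O(nb)\), so they tend to \(0\) in \(L^2\). The term that contains \(P'\) has square integral at most
\[
 4b\sum_{j=1}^n\int_r^1\abs{\nabla f(\omega^jP)}^2(P')^2\le\frac4n\sum_{j=1}^n\int_r^1\abs{\nabla f(\omega^js)}^2s\dif s\longrightarrow\frac2\pi\int_{B_1\setminus B_r}\abs{\nabla f}^2.
\]
The remaining term is bounded by \(\abs{\nabla f}\). Therefore
\begin{equation}\label{eq_competitor}
 \limsup_{n\to\infty}\int\abs{\nabla f_n}^2\le4\int\abs{\nabla f}^2.
\end{equation}

\medskip\noindent\emph{Step 2. Computation of the resistance.}
We can choose \(f=1\) on \(C\) with \(\int\abs{\nabla f}^2<2\pi/T\). By \eqref{eq_competitor} and Lemma~\ref{lemma_test}, we get for large \(n\)
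\[
 \frac T4\le R(C)\le\log\frac4r\le2T.
\]
Since points have zero capacity, the annulus \(\{r\le\abs z\le\frac32\}\) is covered by finitely many open disks, on each of which some \(f\) equals \(1\) while vanishing on \(C\) and satisfying \(\int\abs{\nabla f}^2\le1/(2T)\). In the same way, for large \(n\), every other conductor has resistance at least \(3T\).

It follows that \(M\coloneqq M(K,\Omega)=R(C)\in[T/4,2T]\). The map \(u\coloneqq\Phi_C/\abs{\Phi_C}\) has degree one and satisfies \(\abs{Du}=\abs{\nabla h_C}\) and \(\En(u)=\pi M\).

\medskip\noindent\emph{Step 3. Concentration in the gaps.}
The function \(h_C\) equals \(M\) on \(C\), vanishes on \(\partial B_2\) and satisfies \(\int\abs{\nabla h_C}^2\le4\pi T\). We apply the Poincar\'e inequality on \(B_{3r}\setminus C\) and on \(B_2\setminus B_{1/2}\), and then Fubini's theorem and the Sobolev embedding on circles. This gives \(\rho_1\in(2r,3r)\), \(\rho_2\in(\frac12,\frac34)\) and a universal constant \(\kappa\) such that
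\[
 h_C\ge M-\kappa\sqrt T\quad\text{on }\partial B_{\rho_1},\qquad h_C\le\kappa\sqrt T\quad\text{on }\partial B_{\rho_2}.
\]
Each segment \(\omega^j([r,1]\times\{y\})\) with \(\abs y\le b\) meets both circles. When \(T\) is large, \(h_C\) thus varies by at least \(T/5\) along this segment, and all of the variation takes place in the set of gaps \(Z\coloneqq\bigcup_j\omega^j(I\times[-b,b])\). Since \(\abs Z=2nb\abs I\le4T/n^2\), we obtain
\[
 \frac{2T}{5n}\le\int_Z\abs{Du}\le2\abs Z^{\frac12}\abs{Du}_{L^{2,\infty}}\le\frac{4\sqrt T}n\abs{Du}_{L^{2,\infty}}.
\]
Hence \(\abs{Du}^2_{L^{2,\infty}}\ge T/100\ge M/200\).
\end{proof}

\end{document}
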